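\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\colon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[The Transversal Number of a Family of Homothets]
{On the Exponential Rate of the Transversal Number of Families of Positive Homothets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be a family of positive homothets of a convex body $K$ in $\R^n$, $n\ge3$.
We prove that its transversal number and independence number satisfy
$\tau(\FF)\le 4^n(n\log n+n\log\log n+5n)\,\nu(\FF)$.
The bound of Nasz\'odi and Taschuk has base $8$, and the volume ratio behind it cannot give
a base below $3+2\sqrt2\approx5.83$.
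The main step is to cover $K-K$ by $4^{n+o(n)}$ translates of $K$, which is the optimal exponential rate.

We then turn to lower bounds. The base $4$ in the transversal bound is optimal unless translates of a
simplex can be packed exponentially more densely than is currently known.
Unconditionally, we show that the base is at least $2.83$.
\end{abstract}

\maketitle

\section{Definitions and Results}

By a \emph{convex body} we mean a compact convex subset of $\R^n$ that has interior points.
Its \emph{positive homothets} are its images under the maps $y\mapsto\lambda y+x$ with $\lambda>0$.
We write $\card$ for cardinality, $\vol$ for volume and $o$ for the origin.
The \emph{covering number} $N(X,K)$ is the least number of translates of $K$ whose union contains $X$.
Logarithms are natural, and
\[ \theta_n=n\log n+n\log\log n+5n \]
is Rogers' bound \cite{R57} on covering densities.

A \emph{transversal} of a family $\FF$ of sets is a set of points that meets every member of $\FF$.
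The \emph{transversal number} $\tau(\FF)$ is the least size of a transversal, and the
\emph{independence number} $\nu(\FF)$ is the largest number of pairwise disjoint members.
Let $c_n$ be the smallest constant such that $\tau(\FF)\le c_n\,\nu(\FF)$ whenever $\FF$ consists of
positive homothets of one convex body in $\R^n$.

The problem of estimating $c_n$ goes back to Gr\"unbaum (see \cite{DGK}).
After a bound of order $n^n$ for translates by Kim, Nakprasit, Pelsmajer and Skokan \cite{KNPS},
Nasz\'odi and Taschuk \cite{NT} proved that positive homothets of $K$ satisfy
\begin{equation}\label{eq:NT}
 \tau(\FF)\le\frac{\vol(2K-K)}{\vol(K)}\,\theta_n\,\nu(\FF).
\end{equation}
(Their preprint misprints the term $n\log\log n$ of $\theta_n$ as $\log\log n$.)
They bounded the volume ratio by $2^n\binom{2n}{n}$, and by $3^n$ for centrally symmetric $K$.
Dumitrescu and Jiang \cite{DJ} obtained $c_n=O(6^n\log n)$ from older covering estimates.
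The mixed volume inequalities of Artstein-Avidan, Einhorn, Florentin and Ostrover \cite{AEFO}
bound the ratio in \eqref{eq:NT} by $(3+2\sqrt2)^{n+o(n)}$, and this gives the best estimate of $c_n$
that we know from the literature.
It is also the limit of \eqref{eq:NT}, since for a simplex the ratio equals
$\sum_j\binom nj^2 2^j=(3+2\sqrt2)^{n+o(n)}$.
We lower the base to $4$.

\begin{thm}\label{thm:main}
Let $n\ge3$, let $K\subseteq\R^n$ be a convex body, and let $\FF$ be a family of positive homothets of $K$. Then
\[ \tau(\FF)\le 4^n(n\log n+n\log\log n+5n)\,\nu(\FF). \]
\end{thm}

The translates of $K$ that meet $K$ are the sets $K+x$ with $x\in K-K$, and the transversal number
of this family is $N(K-K,K)$. Theorem~\ref{thm:main} follows from the next result,
which determines the largest value of this number up to a factor $O(n^{3/2}\log n)$.

\begin{thm}\label{thm:cover}
For $n\ge3$,
\[ \binom{2n}{n}\le\max_K N(K-K,K)\le4^n\theta_n, \]
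where the maximum is taken over all convex bodies $K\subseteq\R^n$.
\end{thm}

The upper bound comes from a statement about fractional transversals that needs no convexity.

\begin{thm}\label{thm:frac}
Let $A,B,L\subseteq\R^n$ be non-empty compact sets with $\vol(L)>0$.
There is a Borel measure $\mu$ on $\R^n$ of total mass
\[ \frac{\vol(A+L)\vol(B+L)}{\vol(L)^2} \]
such that $\mu(L+x)\ge1$ for every $x\in A-B$.
\end{thm}

For $A=B=L=K$ the mass is $4^n$.
Integrating over $x$ gives $\vol(L)\vol(A-B)\le\vol(A+L)\vol(B+L)$,
so Theorem~\ref{thm:frac} is a covering form of Ruzsa's triangle inequality \cite{Ru}.
The case $A=\{o\}$ is due to Gorodzha (Proposition~1 of \cite{Go}), who used it to find the optimal exponential rate
in Hadwiger's covering problem, and our proof rests on his energy argument.
Applied to the set $K-K$ as a whole, his result only returns the ratio in \eqref{eq:NT}.
The new step is to apply the energy argument to one summand of $K-K$ and to spread the resulting measure
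uniformly over the other summand, enlarged by $L$.

Next, we ask whether $c_n=4^{n+o(n)}$.
Let $\Delta_n$ be an $n$-dimensional simplex and $\delta_T(\Delta_n)$ the supremum of the densities of
packings by its translates.
Dumitrescu and Jiang (Theorem~5 of \cite{DJ}) showed that, for translates of any convex body, the supremum of
$\tau/\nu$ is at least the reciprocal of the translative packing density. With Theorem~\ref{thm:main}, this gives
\[ \frac1{\delta_T(\Delta_n)}\le c_n\le4^n\theta_n . \]
The lower bounds on $\delta_T(\Delta_n)$ known to us exceed $4^{-n}$ only by a polynomial factor (see \cite{RS,Sch}).
If they have the right exponential rate, then so does Theorem~\ref{thm:main}.
Conversely, any base smaller than $4$ in Theorem~\ref{thm:main} would improve them exponentially.

We have not proved unconditionally that the base $4$ is optimal for $c_n$, but we can raise the lower bound.
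The construction in \cite{NT} uses strictly antipodal sets; with the acute sets of
Gerencs\'er and Harangi \cite{GH} it yields $c_n\ge2^{n-2}$.
The upper bound $2^{-(1.428\ldots)n}$ on $\delta_T(\Delta_n)$ given by Schildkraut \cite{Sch}
yields a base of about $2.69$.

\begin{prop}\label{prop:lower}
For all sufficiently large $n$ there is a family $\FF$ of translates of a simplex in $\R^n$
with $0<\nu(\FF)<\infty$ and $\tau(\FF)\ge2.83^n\,\nu(\FF)$.
\end{prop}

Thus $2.83^n\le c_n\le4^n\theta_n$ for large $n$.
For centrally symmetric bodies we do not improve the base $3$ of \eqref{eq:NT}.

Section~\ref{sec:upper} contains the proofs of Theorems~\ref{thm:frac}, \ref{thm:cover} and~\ref{thm:main},
in that order. Section~\ref{sec:lower} contains the proof of Proposition~\ref{prop:lower}.

\section{Covering the Difference Body and Piercing Homothets}\label{sec:upper}

For a compact set $L\subseteq\R^n$, let $g_L(x)=\vol(L\cap(L+x))$.
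This function is even, and it is continuous because translation is continuous in $L^1$.
The following lemma is taken from the proof of Proposition~1 of \cite{Go}; we include the short argument.

\begin{lem}[Gorodzha \cite{Go}]\label{lem:energy}
Let $B,L\subseteq\R^n$ be non-empty compact sets with $\vol(L)>0$.
There is a Borel probability measure $\rho$ on $B$ such that
\[ \int_B g_L(b-y)\,d\rho(y)\ge\frac{\vol(L)^2}{\vol(B+L)}\qquad\text{for all }b\in B. \]
\end{lem}

\begin{proof}
By weak compactness, some probability measure $\rho$ on $B$ minimizes the energy
$E=\iint g_L(x-y)\,d\rho(x)\,d\rho(y)$.
The function $f(z)=\int\mathbf 1_L(z-x)\,d\rho(x)$ vanishes outside $B+L$ and has integral $\vol(L)$.
By Fubini's theorem and the Cauchy--Schwarz inequality,
\[ E=\int f^2\ge\frac{\vol(L)^2}{\vol(B+L)}. \]
For $b\in B$, let $U=\int g_L(b-y)\,d\rho(y)$ and let $\delta_b$ be the unit mass at $b$.
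For $0\le t\le1$, the measure $(1-t)\rho+t\delta_b$ has energy $(1-t)^2E+2t(1-t)U+t^2\vol(L)$.
By minimality, the derivative $2(U-E)$ at $t=0$ is non-negative. Hence $U\ge E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Take $\rho$ from Lemma~\ref{lem:energy} and put $\gamma=\vol(L)^2/\vol(B+L)$.
For Borel sets $Z\subseteq\R^n$, define
\[ \mu(Z)=\frac1\gamma\int_B\vol\bigl(Z\cap(A+L-y)\bigr)\,d\rho(y). \]
The total mass of $\mu$ is $\vol(A+L)/\gamma$, as required.
Let $a\in A$ and $b\in B$. For every $y$, the set $A+L-y$ contains $L+a-y$. Therefore
\begin{align*}
 \mu(L+a-b)&\ge\frac1\gamma\int_B\vol\bigl((L+a-b)\cap(L+a-y)\bigr)\,d\rho(y)\\
 &=\frac1\gamma\int_B g_L(b-y)\,d\rho(y)\ge1. \qedhere
\end{align*}
\end{proof}

To pass from $\mu$ to a finite set, we reduce to finitely many translates and choose points at random.
This is a standard procedure \cite{R57,Na}, and we use the same kind of net as Section~4 of \cite{Go}.
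We also need the Rogers--Shephard inequality \cite{RS}: every convex body $K\subseteq\R^n$ satisfies
$\vol(K-K)\le\binom{2n}{n}\vol(K)$, with equality for simplices.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For a simplex, $N(K-K,K)\ge\vol(K-K)/\vol(K)=\binom{2n}{n}$. This proves the lower bound.

Now let $K$ be any convex body and $D=K-K$.
A set $T$ is a transversal of $\{K+x\st x\in D\}$ if and only if $D\subseteq T-K$.
As $D=-D$, this is equivalent to $D\subseteq K-T$.
So we must find such a transversal with at most $4^n\theta_n$ points.

First, we choose the origin, following Stein \cite{St}.
The function $z\mapsto\vol(K\cap(z-K))$ vanishes outside $2K$ and has integral $\vol(K)^2$,
so it is at least $2^{-n}\vol(K)$ at some point $z$.
After moving the origin to $z/2$, the symmetric convex body $S=K\cap(-K)$ satisfies
$\vol(S)\ge2^{-n}\vol(K)$. Note that $S\subseteq\frac12D$. Set
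\[ \ell=\log n>1,\qquad \eta=\frac1{3n\ell},\qquad \eps=\frac{\eta}{1+\eta},\qquad L=(1-\eps)K. \]

Next, let $P\subseteq D$ be a maximal set for which the bodies $p+\frac\eps2S$, $p\in P$, are pairwise disjoint.
These bodies lie in $(1+\frac\eps4)D$, and $\vol(D)\le4^n\vol(K)$. Comparing volumes,
\begin{equation}\label{eq:net}
 \card(P)\le4^n\Bigl(1+\frac4\eps\Bigr)^n=4^n(5+12n\ell)^n\le4^n(14n\ell)^n .
\end{equation}
By maximality, for each $x\in D$ there is a $p\in P$ with $p-x\in\eps S\subseteq\eps K$, and then
\[ L+p\subseteq(1-\eps)K+\eps K+x=K+x. \]
Hence it is enough to find a transversal of $\{L+p\st p\in P\}$.

Theorem~\ref{thm:frac}, with $A=B=K$, gives a measure $\mu$ such that $\mu(L+p)\ge1$ for all $p\in P$. Its mass is
\[ M=\Bigl(\frac{2-\eps}{1-\eps}\Bigr)^{2n}=(2+\eta)^{2n}. \]
Since $e^u\le1+1.2u$ for $0\le u\le\frac13$, we have
\[ 4^n\le M\le4^ne^{n\eta}\le4^n\Bigl(1+\frac{0.4}{\ell}\Bigr). \]
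Choose $m=\lceil Mn\log(14n\ell)\rceil$ independent random points with law $\mu/M$.
A given set $L+p$ contains none of them with probability at most $e^{-m/M}$.
By \eqref{eq:net}, the expected number of sets missed is at most $4^n$.
Fix an outcome in which at most $4^n$ sets are missed, and add one point from each of these.
Because $4^n+1\le Mn/2$ and $\log14+\frac12<3.2$, the resulting transversal has at most
\[ Mn\log(14n\ell)+1+4^n\le4^nn\Bigl(1+\frac{0.4}{\ell}\Bigr)(\ell+\log\ell+3.2) \]
points. Finally, $\log\ell+3.2\le3.2\ell$, so the right-hand side is at most
\[ 4^nn(\ell+\log\ell+3.2+0.4+1.28)<4^n\theta_n. \qedhere \]
\end{proof}

The remaining step is the greedy argument of \cite{KNPS}, which was also used in \cite{NT} and \cite{DJ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=N(K-K,K)$. By Theorem~\ref{thm:cover}, it suffices to show that $\tau(\FF)\le N\nu(\FF)$.
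We may assume that $\nu(\FF)$ is finite.

Suppose first that $\FF$ is finite. We use induction on $\nu(\FF)$, the empty family being trivial.
Let $F_1$ be a member with the smallest homothety ratio.
If $F\in\FF$ meets $F_1$ in a point $z$, then a contraction of $F$ towards $z$ is a translate of $F_1$
that lies in $F$ and contains $z$.
The family of all translates of $F_1$ that meet $F_1$ has a transversal of $N$ points.
So these $N$ points pierce every member of $\FF$ that meets $F_1$.
The other members form a family with independence number at most $\nu(\FF)-1$,
to which the induction hypothesis applies.

For infinite $\FF$, let $k=N\nu(\FF)$ and consider the compact space $(\R^n\cup\{\infty\})^k$.
For each $F\in\FF$, the $k$-tuples with at least one entry in $F$ form a closed set, since $F$ is compact.
By the finite case, any finitely many of these closed sets have a common element.
Hence all of them do, and the finite entries of such a $k$-tuple form a transversal of $\FF$.
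\end{proof}

\section{Translates of a Simplex}\label{sec:lower}

We bound the independence number by the linear programming method for packings \cite{Le,CE},
in the eigenfunction form that Friedman and Tillich \cite{FT} and Navon and Samorodnitsky \cite{NS}
developed for codes. The method applies because the norm associated with the simplex is a sum of absolute values of linear forms.

Let $\Delta=\{x\in\R^n\st x_i\ge0,\ \sum_i x_i\le1\}$, so that $\vol(\Delta)=1/n!$, and put
\[ \|u\|=|u_1|+\dots+|u_n|+|u_1+\dots+u_n|. \]
If $u^+$ and $u^-$ are the coordinatewise positive and negative parts of $u$, then
$\|u\|=2\max\{\sum_iu_i^+,\sum_iu_i^-\}$. Thus $\|u\|\le2t$ implies $u=u^+-u^-\in t\Delta-t\Delta$. In other words,
\begin{equation}\label{eq:sep}
 (t\Delta+x)\cap(t\Delta+y)=\emptyset\quad\text{implies}\quad\|x-y\|>2t .
\end{equation}

We use the Fourier transform $\widehat f(x)=\int f(\xi)e^{2\pi i\langle x,\xi\rangle}\,d\xi$.
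The function $\sigma(s)=\sqrt{\pi/2}\,/\cosh(\pi s)$ on $\R$ is its own Fourier transform.
Its square is the logistic probability density with scale $1/(2\pi)$, which has mean zero and satisfies
\[ \alpha:=\int|s|\,\sigma(s)^2\,ds=\frac{\log2}{\pi},\qquad
   h:=-\int\sigma^2\log(\sigma^2)=2-\log(2\pi). \]

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\eps>0$ and let $t=(\frac\alpha2+\eps)n$. For a number $R$ to be chosen later, our family is
\[ \FF=\{t\Delta+x\st x\in[0,R]^n\}. \]
A point $z$ lies in $t\Delta+x$ exactly when $x\in z-t\Delta$. Using $n!\ge(n/e)^n$, we get
\begin{equation}\label{eq:tau}
 \tau(\FF)\ge\frac{R^n}{\vol(t\Delta)}\ge\frac{R^n}{\bigl(e(\frac\alpha2+\eps)\bigr)^n}.
\end{equation}

To bound $\nu(\FF)$, we first construct an auxiliary function.
We have $e^{-\|u\|/n}=\widehat p(u)$ for a bounded even probability density $p$ on $\R^n$.
Indeed, $p$ is the convolution of a product of $n$ Cauchy densities with a Cauchy law on the line spanned by $(1,\dots,1)$.
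Let $\Phi(\xi)=\prod_i\sigma(\xi_i)$, so that $\widehat\Phi=\Phi$, and let $Y$ be a random vector with density $\Phi^2$.
The compact set $\Omega=\{\xi\st\Phi(\xi)^2\ge e^{-(h+\eps)n}\}$ satisfies
\begin{equation}\label{eq:omega}
 \vol(\Omega)\le e^{(h+\eps)n}.
\end{equation}
By the law of large numbers, as $n\to\infty$ we have $\mathbb P(Y\in\Omega)\to1$, and $\|Y\|/n\to\alpha$ in probability.
The first fact says that $\Phi-\Phi\mathbf1_\Omega$ tends to zero in $L^2$ norm.
The second, together with Plancherel's theorem, gives
\[ \langle\Phi,p*\Phi\rangle=\mathbb E\,e^{-\|Y\|/n}\to e^{-\alpha}. \]
Convolution with $p$ is a contraction of $L^2(\R^n)$. So for all large $n$,
\[ \kappa:=\sup\Bigl\{\langle\phi,p*\phi\rangle\st\phi\in L^2(\Omega),\ \int\phi^2=1\Bigr\}\ge e^{-\alpha-\eps}, \]
where the functions in $L^2(\Omega)$ are real and are extended by zero outside $\Omega$.

The operator $\phi\mapsto(p*\phi)\mathbf1_\Omega$ on $L^2(\Omega)$ is self-adjoint and Hilbert--Schmidt.
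Hence the supremum is attained, and every maximizer is an eigenfunction with eigenvalue $\kappa$.
Since $p\ge0$, the absolute value of a maximizer is again a maximizer.
We thus obtain $\phi\ge0$, vanishing outside $\Omega$, with $\int\phi^2=1$ and $p*\phi\ge\kappa\phi$ almost everywhere on $\R^n$.
Let $w$ be the convolution of $\phi$ with $\xi\mapsto\phi(-\xi)$.
It is continuous, non-negative and compactly supported, and
\[ w(o)=1,\qquad p*w\ge\kappa w,\qquad \widehat w=|\widehat\phi|^2\ge0,\qquad
   \widehat w(o)=\Bigl(\int\phi\Bigr)^2\le\vol(\Omega). \]

Now let $X\subseteq[0,R]^n$ be a non-empty finite set such that the translates $t\Delta+x$, $x\in X$, are pairwise disjoint. Put
\[ e_X(\xi)=\sum_{x\in X}e^{2\pi i\langle x,\xi\rangle},\qquad
   W=\int w\,|e_X|^2=\sum_{x,y\in X}\widehat w(x-y). \]
By \eqref{eq:sep}, $\widehat p(x-y)\le e^{-\alpha-2\eps}$ for distinct $x,y\in X$. Therefore
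\begin{align*}
 \kappa W\le\int(p*w)\,|e_X|^2&=\sum_{x,y\in X}\widehat p(x-y)\,\widehat w(x-y)\\
 &\le\card(X)\vol(\Omega)+e^{-\alpha-2\eps}W.
\end{align*}
With $\beta=e^{-\alpha-\eps}-e^{-\alpha-2\eps}>0$, which does not depend on $n$, this gives
\begin{equation}\label{eq:Wup}
 \beta W\le\card(X)\vol(\Omega).
\end{equation}

Next, we bound $W$ from below.
Choose a Schwartz function $\chi\ge0$ with $\int\chi=1$ whose Fourier transform is supported in the
neighbourhood $\{w>\frac12\}$ of $o$.
(A multiple of $|\widehat\psi|^2$ will do, if $\psi$ is a smooth bump function with small enough support.)
Choose $r>0$ such that the integral of $\chi$ over $[-r,r]^n$ is at least $\frac12$.
Neither $\chi$ nor $r$ depends on $R$ or $X$, so we may now set $R=2nr$.
The non-negative function $G(z)=\sum_{x\in X}\chi(z-x)$ has integral at least $\frac12\card(X)$ over the cube $[-r,R+r]^n$,
and this cube has volume at most $eR^n$.
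Since $|\widehat\chi|\le1$, we have $w\ge\frac12|\widehat\chi|^2$ everywhere.
Plancherel's theorem and the Cauchy--Schwarz inequality yield
\[ W\ge\frac12\int|\widehat\chi\,e_X|^2=\frac12\int G^2\ge\frac{\card(X)^2}{8eR^n}. \]
Combining this with \eqref{eq:Wup} and \eqref{eq:omega}, we find that
\[ \nu(\FF)\le\frac{8e}{\beta}\,R^n e^{(h+\eps)n}. \]

Finally, by \eqref{eq:tau},
\[ \frac{\tau(\FF)}{\nu(\FF)}\ge\frac\beta{8e}\Bigl(e^{1+h+\eps}\bigl(\tfrac\alpha2+\eps\bigr)\Bigr)^{-n}. \]
As $\eps\to0$, the base of this exponential tends to
\[ \frac{2}{\alpha e^{1+h}}=\frac{4\pi^2}{e^3\log2}=2.8356\ldots. \]
So a small fixed $\eps$ proves the proposition for all large $n$.
\end{proof}

\end{document}
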